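\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FO}{\mathcal{FO}}
\newcommand{\Su}{\mathcal{S}}
\newcommand{\prop}{{\operatorname{prop}}}
\newcommand{\id}{{\operatorname{id}}}
\newcommand{\tois}{\xrightarrow{\sim}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\colim}{colim}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\begin{document}
\title{Equivariant proper Fredholm maps and equivariant stable homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

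\begin{abstract}
We determine the proper homotopy classes of equivariant non-linear proper Fredholm maps between Hilbert space representations of a compact Lie group. Every class is the suspension of an equivariant map between finite dimensional spheres. Two such maps have homotopic suspensions exactly when they agree stably, up to reflections in irreducible representations of real type and infinite multiplicity. Nothing is assumed about the representations or about the form of the non-linearity. We also classify families, and oriented maps, for which the reflections disappear.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact Lie group, and let $U$ and $V$ be real separable Hilbert spaces with strongly continuous orthogonal actions of $G$. This paper solves the homotopy classification problem for smooth equivariant proper Fredholm maps $f:U\to V$, where homotopies are also equivariant, proper and Fredholm. The answer is given in terms of equivariant maps between spheres.

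For the trivial group the problem goes back to Smale \cite{Smale} and Elworthy and Tromba \cite{ET}. Abbondandolo and Rot \cite{AR,AR2} translated it into framed cobordism and solved it in index at most one. Rot and Toussaint \cite{RT} then showed that in every index the classes are the elements of the stable stem, taken up to sign. For non-trivial groups there is an extensive theory of compact perturbations of a fixed linear operator. It extends the work of \v{S}varc \cite{Svarc}, and includes equivariant degree theory \cite{BKS,IV} and the Bauer--Furuta invariant \cite{BF}. More recently Maegawa \cite{Maegawa} constructed the Bauer--Furuta map for general Fredholm maps and outlined an equivariant version. To our knowledge, no classification of general equivariant proper Fredholm maps was available.

The method of \cite{AR,AR2,RT} starts from a regular value, and this is what fails in the presence of symmetry. For example, let $G=\Z/2$ and let $\R_-$ be the sign representation. The inclusion $\ell^2\to\R_-\oplus\ell^2$, with the trivial action on $\ell^2$, has index $-1$ and has degree one on the fixed point sets. Every map in its equivariant class therefore has a zero, and none has $0$ as a regular value.

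We keep the central idea of \cite{RT}, which is to compare with finite dimensions by adding the identity of a Hilbert space. The homotopy class of the linear equivariant operator $df(0)$ is an invariant of $f$, so we fix it. After linear changes of coordinates it is represented by
\begin{equation}\label{eq:L}
L=0\oplus\id_\H:\ U=A\oplus\H\longrightarrow V=B\oplus\H,
\end{equation}
with $A$ and $B$ finite dimensional, see Section~\ref{sec:linear}. Write $\F_L^\prop[U,V]$ for the set of classes of maps with $df(0)$ homotopic to $L$. Choose finite dimensional subrepresentations $W_1\subset W_2\subset\cdots$ of $\H$ with dense union. Put $U_n=A\oplus W_n$ and $V_n=B\oplus W_n$, and define
\[
\pi^G(L):=\colim_n\,[U_n,V_n]_G^\prop\cong\colim_n\,[S(U_n),S(V_n)]_G .
\]
Here $S(\cdot)$ denotes the unit sphere. We call $\H$ \emph{complete} if it contains every irreducible representation infinitely often. In that case $\pi^G(L)$ is the equivariant stable stem $\pi^G_{A-B}$. In general there is a suspension map
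\[
\Su:\pi^G(L)\to\F_L^\prop[U,V],\qquad [g]\mapsto[g\oplus\id_{W_n^\perp}].
\]
Let $\Lambda$ be the set of irreducible representations $\lambda$ that have real type, meaning $\Hom_G(\lambda,\lambda)=\R$, and infinite multiplicity in $V$. For $\lambda\in\Lambda$ let $R_\lambda$ be the reflection which is $-1$ on one copy of $\lambda$ in some $W_n$ and the identity on its orthogonal complement.

\begin{theorem}\label{thm:main}
For all $G$, $U$, $V$ and $L$, suspension gives a bijection
\[
\Su:\pi^G(L)/{\sim}\tois\F_L^\prop[U,V],
\]
where $\sim$ is generated by $[g]\sim[R_\lambda\circ g]$ for $\lambda\in\Lambda$.
\end{theorem}

For the trivial group this is the main theorem of \cite{RT}. At the other extreme, let the circle rotate the loops in $U=H^1(S^1,\R^m)$ and $V=L^2(S^1,\R^m)$. Then $\Lambda$ is empty, and suspension loses no information. For finite groups we obtain the following two consequences.

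\begin{corollary}\label{cor:burnside}
Let $G$ be finite and $\H$ complete. The classes of equivariant proper Fredholm maps $\H\to\H$ of index $\alpha\in RO(G)$ are in bijection with $\pi^G_\alpha/{\sim}$. For $\alpha=0$ this is the Burnside ring of $G$ modulo multiplication by the units $H\mapsto(-1)^{\dim\lambda^H}$, $\lambda\in\Lambda$.
\end{corollary}

\begin{corollary}\label{cor:nil}
Let $G$ be finite, $\H$ complete, and $f:\H\to\H$ an equivariant proper Fredholm map. Some iterate of $f$ is homotopic to a map without zeros if and only if, for every subgroup $H$, the restriction $f^H:\H^H\to\H^H$ has non-zero index or has absolute degree zero.
\end{corollary}

The relation in Theorem~\ref{thm:main} appears because $\GL(\ell^2)$ is connected \cite{Kuiper}. This lets us join $R_\lambda$ to the identity inside the $\lambda$-isotypic part of $V$. It can be prevented by orienting one determinant line for each $\lambda\in\Lambda$. Denote the resulting set of oriented classes by $\FO_L^\prop[U,V]$.

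\begin{theorem}\label{thm:oriented}
Suspension gives a bijection $\Su:\pi^G(L)\tois\FO_L^\prop[U,V]$.
\end{theorem}

The classification extends to families, as they occur in gauge theory and in bifurcation theory. Let $A$ and $B$ now be $G$-vector bundles over a closed $G$-manifold $X$, and read all of the above fibrewise. Let $\Gamma$ be the group of equivariant linear automorphisms of $V$ that have the form $\gamma\oplus\id_{W_n^\perp}$ and can be joined to the identity through arbitrary equivariant linear automorphisms of $V$.

\begin{theorem}\label{thm:families}
For families over $X$, suspension gives a bijection
\[
\Su:\pi^G(L)/\Gamma\tois\F_L^\prop[U,V].
\]
If $\H$ is complete, the left-hand side is the set of orbits of $KO_G^{-1}(X)$, acting by composition with bundle automorphisms.
\end{theorem}

All three theorems rest on a reduction to finite dimensions which uses no transversality. Call an equivariant Fredholm map or homotopy \emph{admissible} if its zero set is compact.

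\begin{theorem}\label{thm:reduction}
The following hold for maps and for families.
\begin{enumerate}[(i)]
\item If $f:U\to V$ is admissible and $df(0)-L$ is compact, then $f$ is admissibly homotopic to $\Su g$ for some $n$ and some admissible $g:U_n\to V_n$.
\item If $f_t$ is an admissible homotopy from $\Su g_0$ to $\Su g_1$ and $df_t(0)-L$ is compact for all $t$, then $g_0$ and $g_1$ become admissibly homotopic as maps $U_n\to V_n$ for large $n$.
\end{enumerate}
\end{theorem}

The compactness hypothesis concerns the derivative at the origin only. As in \cite{RT}, we bring operators into finite dimensional form by multiplying with invertible ones. This device is also the basis of the degree of Fitzpatrick and Pejsachowicz \cite{FP}. The difference is that we multiply the non-linear map, and control the result near a compact ellipsoid around the zero set. A classical Lyapunov--Schmidt reduction, cf.~\cite{BZS}, then finishes the argument.

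Section~\ref{sec:linear} contains the notation and the linear theory. Theorem~\ref{thm:reduction} is proved in Section~\ref{sec:nonlinear}. Section~\ref{sec:main} derives Theorems~\ref{thm:main} and~\ref{thm:families} and the corollaries, and Section~\ref{sec:oriented} treats orientations.

\section{Linear Fredholm families}\label{sec:linear}

We work over a closed smooth $G$-manifold $X$ throughout. For Theorem~\ref{thm:main} it is a point. Let $A$ and $B$ be smooth orthogonal $G$-vector bundles of finite rank over $X$, and use the same symbol for a representation and for its product bundle. The subspaces $W_n$ exist by the Peter--Weyl theorem. With $\H_n:=W_n^\perp$ we have
\[
U=U_n\oplus\H_n,\qquad V=V_n\oplus\H_n .
\]
In both bundles $\Pi_n$ and $\Pi_n^\perp$ denote the projections onto the two summands.

Maps between bundles are smooth, equivariant and cover the identity of the base. The symbol $df$ denotes the derivative along the fibres, and $f$ is Fredholm if $df(u)$ is Fredholm for all $u$. A homotopy is such a map over $I\times X$, where $I=[0,1]$. Properness and zero sets refer to total spaces. Operator valued maps are smooth for the operator norm. The action on $\H$ need not be smooth, and we never differentiate along $G$. A map is of \emph{finite type} if it equals $\Su g=g\oplus\id_{\H_n}$ for some $n$.

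The normal form \eqref{eq:L} is no restriction. Let $D$ be any equivariant family of linear Fredholm operators between two product bundles. Since $X$ is compact, the domain has a finite dimensional subrepresentation $A$ such that $D$ is injective on $\H:=A^\perp$ in every fibre. Then $B:=(D\H)^\perp$ is a vector bundle of finite rank, cf.~\cite[Appendix]{Atiyah}. If we use $D$ to identify $D\H$ with $\H$, then $D-L$ has finite rank. Hence $D$ is homotopic to $L$ along a straight line.

The first lemma lifts paths of Fredholm operators, modulo compact operators, to paths of invertible operators. We use an explicit formula, so that equivariance is automatic.

\begin{lemma}\label{lem:transport}
To each smooth path $D_t$, $t\in I$, of Fredholm operators from a fibre of $U$ to the corresponding fibre of $V$ one can assign a path $T_t$ of invertible operators on the latter, with the following properties.
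\begin{enumerate}[(i)]
\item $T_0=\id$, and $T_tD_t-D_0$ is compact for all $t$.
\item The assignment is smooth in parameters and commutes with conjugation by $G$.
\item If $D_t$ is constant then $T_t=\id$. If $D_t=\widehat D_t\oplus\id_{\H_n}$ then $T_t=\widehat T_t\oplus\id_{\H_n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $P=\sum_{n\geq1}2^{-n}\Pi_n$ on $V$ is compact, positive and injective. It commutes with $G$ and with each $\Pi_n$. If $D$ is Fredholm, then $DD^*+P$ is self-adjoint, Fredholm and injective, hence invertible. Put
\[
Q(D)=D^*(DD^*+P)^{-1}.
\]
Then $\id-DQ(D)=P(DD^*+P)^{-1}$ is compact. As $D$ is invertible modulo compact operators, $\id-Q(D)D$ is compact too. Define $T_t$ by the linear equation
\[
\dot T_t=-T_t\,\dot D_t\,Q(D_t),\qquad T_0=\id .
\]
Its solution is invertible, and
\[
\tfrac{d}{dt}(T_tD_t)=T_t\dot D_t\bigl(\id-Q(D_t)D_t\bigr)
\]
is compact. This proves (i). Smooth dependence and uniqueness of solutions give (ii). In the two cases of (iii), the coefficient $\dot D_tQ(D_t)$ is zero, respectively of the form $C_t\oplus0$.
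\end{proof}

The next statement plays the role of the relative Atiyah--J\"anich theorem of \cite{RT}. We use here, and again later, that $\|C\Pi_n^\perp\|$ and $\|\Pi_n^\perp C\|$ tend to zero uniformly as $C$ ranges over a compact set of compact operators.

\begin{lemma}\label{lem:relative}
Let $D_t:U\to V$ be a homotopy of equivariant linear Fredholm families with $D_0$ and $D_1$ of finite type. There is a path $T_t$ of equivariant linear automorphisms of $V$ such that $T_0=\id$, $T_1\in\Gamma$, and $T_tD_t-L$ is compact for all $t$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:transport} gives a path $T_t$ with all these properties, except that $T_1$ need not be of finite type. Both $T_1D_1-L$ and $D_1-L$ are compact. So $(T_1-\id)L$ is compact, and hence so is $T_1-\id$. The finite type operators
\[
T'=\id+\Pi_n(T_1-\id)\Pi_n
\]
therefore converge to $T_1$ uniformly over $X$. For large $n$ the operators $S_t=(1-t)\id+tT'T_1^{-1}$ are invertible, and they differ from the identity by compact operators. The path $S_tT_t$ ends at $T'$ and has the required properties.
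\end{proof}

\section{Non-linear Fredholm maps and finite dimensional reduction}\label{sec:nonlinear}

\subsection{Proper maps and admissible maps}
Properness is awkward to preserve under deformations, so we first replace it by admissibility. Rescaling a Fredholm map to make it proper is a device from \cite{ET}, see also \cite{AR}.

\begin{lemma}\label{lem:proper}
The inclusion of proper maps into admissible maps induces a bijection on homotopy classes. This holds for maps $U\to V$ and for maps $U_n\to V_n$.
\end{lemma}

\begin{proof}
Let $\mu\geq1$ be a smooth invariant function. Multiplication by $\mu$ preserves the zero set. It also preserves the Fredholm property, since $d(\mu f)-\mu\,df$ has rank at most one. We will use that
\begin{equation}\label{eq:scale}
\text{if $c_i\geq1$ and $c_iv_i$ converges, then $v_i$ has a convergent subsequence.}
\end{equation}
This holds because $1/c_i$ lies in $[0,1]$. In particular, if $f$ is proper, then $(1+t(\mu-1))f$ is a proper homotopy from $f$ to $\mu f$.

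We claim that for each admissible map or homotopy $f$ there is a $\mu$ such that $\mu f$ is proper. Call a set $O$ \emph{good} if every sequence in $O$ with convergent image under $f$ has a subsequence converging in the total space. Fredholm maps are locally proper \cite{Smale}, so each point has a good neighbourhood. Finite unions and subsets of good sets are good. A compact invariant set thus has a good open neighbourhood $O$, and $\{u\mid Gu\subset O\}$ is a good invariant one. By separability there are good invariant open sets
\[
f^{-1}(0)\subset O_1\subset O_2\subset\cdots
\]
which cover the total space. Let $j(u)$ be the least $j$ with $u\in O_j$. Put $\psi=1$ on $O_1$ and $\psi=\max\{1,j/|f|\}$ elsewhere. This function is invariant and locally bounded. A smooth partition of unity gives a smooth function $\mu_0\geq\psi$. Its average
\[
\mu(u)=\int_G\mu_0(au)\,da
\]
is invariant and satisfies $\mu\geq\psi$. It is smooth, because orbits are compact and so each derivative of $u\mapsto\mu_0(au)$ is locally bounded, uniformly in $a\in G$.

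Suppose that $\mu(u_i)f(u_i)$ converges. Outside $O_1$ we have $j\leq\mu|f|$, so all $u_i$ lie in a single $O_j$. By \eqref{eq:scale} a subsequence of $f(u_i)$ converges, and hence so does a subsequence of $u_i$. This proves the claim.

An admissible map $f$ is admissibly homotopic to the proper map $\mu f$, which gives surjectivity. If $f_t$ is an admissible homotopy between proper maps, choose $\mu$ for the whole homotopy. We obtain proper homotopies $f_0\simeq\mu f_0\simeq\mu f_1\simeq f_1$, which gives injectivity.
\end{proof}

This also explains the description of $\pi^G(L)$ by spheres, which for the trivial group is \cite[Corollary 1.2]{Rot}. An admissible $g:U_n\to V_n$ determines the map $x\mapsto g(Rx)/|g(Rx)|$ of unit spheres, for $R$ large. Conversely, a smooth map $\phi$ of unit spheres determines the cone $\beta(|x|)\phi(x/|x|)$, where $\beta$ vanishes near $0$ and equals $1$ on $[1,\infty)$. These constructions are inverse on homotopy classes. Indeed, a radial reparametrization makes $g$ constant along rays outside a ball, and then the straight line from $g$ to the cone is admissible.

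\subsection{Proof of Theorem~\ref{thm:reduction}}
Let $Y=X$ in case (i) and $Y=I\times X$ in case (ii). In both cases we have an admissible map $f$ over the compact base $Y$, and $df(0)-L$ is compact. Write $Z=f^{-1}(0)$.

\underline{Straightening the derivative:}
Apply Lemma~\ref{lem:transport} to the path $s\mapsto df(su)$, and call the endpoint of the resulting path $\tau(u)$. Then $\tau$ is a smooth equivariant map from $U$ to the invertible operators on the fibres of $V$. It satisfies $\tau(0)=\id$, and
\begin{equation}\label{eq:tau}
\tau(u)\,df(u)-L\quad\text{is compact for all }u\in U.
\end{equation}

\underline{A compact ellipsoid:}
Since $Z$ is compact, there are $R>0$ and $n_1<n_2<\cdots$ such that $|u|\leq R$ and $|\Pi_{n_k}^\perp u|^2\leq2^{-k}$ for all $u\in Z$. Define
\[
q(u)=\frac{1}{R^2+2}\Bigl(|u|^2+\sum_{k\geq1}|\Pi_{n_k}^\perp u|^2\Bigr)\in[0,\infty],\qquad K=\{u\in U\mid q(u)\leq1\}.
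\]
The function $q$ is invariant and lower semicontinuous, and $q<1$ on $Z$. The set $K$ is closed and bounded, and $k|\Pi_{n_k}^\perp u|^2\leq R^2+2$ on $K$. Hence $K$ is compact. We have $q(\Pi_nu)\leq q(u)$, and on $U_n$ the function $q$ is a smooth, fibrewise positive definite quadratic form. Put
\[
E_n=\{x\in U_n\mid q(x)<1\}.
\]
Then $\Pi_nZ\subset E_n\subset K$ for every $n$. Estimates on $K$ therefore apply to all $E_n$ at once.

Let $M=\max_K\|\tau\|$. By compactness of $K$ there is a $\rho>0$ with
\begin{equation}\label{eq:rho}
\|df(x+y)-df(x)\|\leq\frac1{8M}\qquad\text{for }x\in K,\ |y|\leq\rho .
\end{equation}
Next, using \eqref{eq:tau} and compactness again, choose $n$ so large that for all $x\in K$
\begin{equation}\label{eq:n}
\|(\tau(x)df(x)-L)\Pi_n^\perp\|\leq\frac18,\qquad
|\Pi_n^\perp\tau(x)f(x)|\leq\frac\rho4,\qquad
|\Pi_n^\perp x|<\rho .
\end{equation}
In case (ii) we also take $n$ so large that $g_0$ and $g_1$ may be regarded as maps $U_n\to V_n$. From now on we write $u=(x,y)\in U_n\oplus\H_n$. The open set
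\[
N=\{(x,y)\mid x\in E_n,\ |y|<\rho\}
\]
contains $Z$.

\underline{Reduction:}
Consider the maps $(x,y)\mapsto\tau(sx)f(x,y)$ for $s\in I$. The factor $\tau(sx)$ depends only on the finite dimensional variable $x$, so its derivative contributes an operator of finite rank. These maps are therefore Fredholm, and they all have zero set $Z$. They form an admissible homotopy from $f$ to
\[
F=(F_1,F_2):U_n\oplus\H_n\to V_n\oplus\H_n,\qquad F(x,y)=\tau(x)f(x,y).
\]
By \eqref{eq:rho} and \eqref{eq:n}, for $x\in E_n$ and $|y|\leq\rho$ we have
\begin{equation}\label{eq:contraction}
\|\partial_yF_2(x,y)-\id\|\leq\frac14,\qquad |F_2(x,0)|\leq\frac\rho4 .
\end{equation}
So $y\mapsto y-F_2(x,y)$ is a contraction of the closed ball of radius $\rho$, with values in the closed ball of radius $\rho/2$. Let $\eta(x)$ be its fixed point. The map $\eta$ is smooth by the implicit function theorem, and equivariant by uniqueness. Define
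\[
r:E_n\to V_n,\qquad r(x)=F_1(x,\eta(x)).
\]
Then $Z=\{(x,\eta(x))\mid r(x)=0\}$, so $r^{-1}(0)=\Pi_nZ$ is compact.

To pass from $N$ to all of $U$, set
\[
e_s(x,y)=\bigl(e_s'(x),e_s''(y)\bigr)=\Bigl(\frac{x}{\sqrt{1+sq(x)}},\frac{y}{\sqrt{1+s|y|^2/\rho^2}}\Bigr).
\]
The map $(s,u)\mapsto(s,e_s(u))$ is a diffeomorphism from $I\times U$ onto the relatively open set $\{sq(x)<1,\ s|y|^2<\rho^2\}$, which contains $I\times N$. Moreover $e_0=\id$ and $e_1(U)=N$. In particular
\[
g:=r\circ e_1':U_n\to V_n
\]
is admissible.

\underline{Proof of (i):}
By the properties of $e_s$, the homotopy $F\circ e_s$ from $F$ to $F\circ e_1$ is admissible. On $N$ consider
\[
(x,y)\mapsto\Bigl(F_1\bigl(x,y+s(\eta(x)-y)\bigr),\ (1-s)F_2(x,y)+s\bigl(y-\eta(x)\bigr)\Bigr).
\]
By \eqref{eq:contraction}, the $y$-derivative of the second component is within $1/4$ of the identity. These maps are therefore Fredholm, and the second component is injective in $y$. It vanishes at $y=\eta(x)$, so the zero set is $Z$ for every $s$. This deforms $F|_N$ to $(r(x),y-\eta(x))$. We continue with
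\[
(x,y)\mapsto\bigl(r(x),\,y-(1-s)\eta(x)\bigr),
\]
which is Fredholm and has compact zero set in $I\times N$. Composing both homotopies with the diffeomorphism $e_1:U\to N$ gives an admissible homotopy from $F\circ e_1$ to $(g(x),e_1''(y))$. Finally, $(g(x),e_{1-s}''(y))$ is an admissible homotopy from this map to $\Su g$.

\underline{Proof of (ii):}
Here $g$ is an admissible map over $I\times X$, that is, an admissible homotopy of maps $U_n\to V_n$. It remains to identify its ends. Over $\{i\}\times X$, with $i\in\{0,1\}$, we have $f=g_i\oplus\id_{\H_n}$. By Lemma~\ref{lem:transport}(iii), $\tau=\widehat\tau\oplus\id_{\H_n}$ there. Hence $F(x,y)=(\widehat\tau(x)g_i(x),y)$ and $\eta=0$, so that $g=(\widehat\tau g_i)\circ e_1'$. The admissible homotopies $(\widehat\tau g_i)\circ e_s'$ and $\widehat\tau(sx)g_i(x)$ join this map to $g_i$. \qed

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:families}}\label{sec:main}

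We begin with families, and then compute the action of $\Gamma$ over a point.

\begin{proof}[Proof of Theorem~\ref{thm:families}]
\underline{Simplification:}
By Lemma~\ref{lem:proper} we may work with admissible maps and homotopies on both sides. The derivative of $\Su g$ differs from $L$ by an operator of finite rank, so $\Su$ takes values in $\F_L^\prop[U,V]$. If $T_t$ joins the identity to an element of $\Gamma$, then $T_t\circ\Su g$ is an admissible homotopy. Thus $\Su$ is constant on the orbits of $\Gamma$.

\underline{Surjectivity:}
Let $f$ be admissible, and let $D_t$ be a homotopy from $D_0=L$ to $D_1=df(0)$. Take $T_t$ from Lemma~\ref{lem:transport}. Then $T_t\circ f$ is an admissible homotopy from $f$ to $T_1\circ f$, and $d(T_1\circ f)(0)-L$ is compact. By Theorem~\ref{thm:reduction}(i), the class of $f$ is a suspension.

\underline{Injectivity:}
Let $f_t$ be an admissible homotopy from $\Su g_0$ to $\Su g_1$. Apply Lemma~\ref{lem:relative} to $D_t=df_t(0)$, and write $T_1=\gamma\oplus\id_{\H_n}\in\Gamma$. Then $T_t\circ f_t$ is an admissible homotopy from $\Su g_0$ to $\Su(\gamma\circ g_1)$, and it satisfies the hypothesis of Theorem~\ref{thm:reduction}(ii). Hence
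\begin{equation}\label{eq:gamma}
[g_0]=[\gamma\circ g_1]\in\pi^G(L).
\end{equation}

\underline{The complete case:}
Every $G$-vector bundle over $X$ is a summand of a product bundle, and the homotopy classes of automorphisms of such bundles stabilize to $KO_G^{-1}(X)$, cf.~\cite{Segal}. If $\H$ is complete, the bundles $V_n$ are cofinal among all $G$-vector bundles. So it suffices to show that $\gamma\oplus\id_{\H_n}\in\Gamma$ for every automorphism $\gamma$ of $V_n$. The bundle $\H_n$ contains a Hilbert sum of infinitely many copies of $V_n$ as a direct summand. The usual rotation joins $\gamma\oplus\gamma^{-1}$ to the identity. Applying it in infinitely many blocks at once gives the Eilenberg swindle
\[
\gamma\oplus\id\oplus\id\oplus\cdots\simeq\gamma\oplus(\gamma^{-1}\oplus\gamma)\oplus\cdots=(\gamma\oplus\gamma^{-1})\oplus(\gamma\oplus\gamma^{-1})\oplus\cdots\simeq\id .\qedhere
\]
\end{proof}

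\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be a point. We show that the orbits of $\Gamma$ are the classes of $\sim$. An equivariant operator $D$ induces operators $D_\lambda$ on the multiplicity spaces $\Hom_G(\lambda,\cdot)$. For $\lambda\in\Lambda$ the space $\Hom_G(\lambda,V)$ is an infinite dimensional real Hilbert space. Its general linear group is connected \cite{Kuiper}, so $R_\lambda\in\Gamma$.

Conversely let $\gamma\oplus\id_{\H_n}\in\Gamma$. By Schur's lemma, the equivariant automorphisms of $V_n$ form a product of general linear groups over the reals, the complex numbers and the quaternions. The component of $\gamma$ is thus determined by the signs of $\det\gamma_\lambda$ for $\lambda$ of real type. If such a $\lambda$ has finite multiplicity in $V$, then the determinant on $\Hom_G(\lambda,V)$ is defined and non-zero along a path from the identity to $\gamma\oplus\id_{\H_n}$. Hence $\det\gamma_\lambda>0$. After enlarging $n$, it follows that $\gamma$ lies in the same component as a product of reflections $R_\lambda$ with $\lambda\in\Lambda$.
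\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:burnside}]
The equivariant linear Fredholm operators on $\H$ form a finite product of spaces of Fredholm operators on real, complex or quaternionic Hilbert spaces. Their components are therefore labelled by the index in $RO(G)$, and the first claim is Theorem~\ref{thm:main}. The ring $\pi_0^G$ is the Burnside ring, and an element $[g]$ is determined by the function $H\mapsto\deg g^H$, see \cite[Chapter II]{tomDieck}. Composing with $R_\lambda$ multiplies this function by $(-1)^{\dim\lambda^H}$.
\end{proof}

For $G=\Z/3$ the classes of index zero are thus the pairs of integers $(d,e)$ with $d\equiv e\bmod 3$, up to a simultaneous change of sign. The pairs $(3,3)$ and $(3,-3)$ give maps that are not equivariantly homotopic. Yet they are homotopic as ordinary proper Fredholm maps, and so are their restrictions to the fixed point set.

\begin{proof}[Proof of Corollary~\ref{cor:nil}]
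By Theorem~\ref{thm:main}, $f$ is homotopic to some $\Su g$, with $g:U_n\to V_n$, composed on both sides with equivariant linear isomorphisms. The choice of these isomorphisms is irrelevant, as the equivariant automorphisms of $\H$ form a connected group \cite{Kuiper}. We may therefore identify $\H$ with $\ell^2(U_n)\oplus\ell^2(V_n)\oplus\H$ and assume that
\[
f(x_1,x_2,\dots;\,y_1,y_2,\dots;\,z)=(x_2,x_3,\dots;\,g(x_1),y_1,y_2,\dots;\,z).
\]
Up to linear isomorphisms, $f^k$ is then the suspension of $g^{\oplus k}$, which represents the power $[g]^k$.

Suppose some $f^H$ has index zero and absolute degree $d=|\deg g^H|\neq0$. Then $(f^k)^H$ has absolute degree $d^k$. This is a homotopy invariant which vanishes for maps without zeros \cite{AR}, so every map homotopic to $f^k$ has a zero.

Otherwise each $[g^H]$ either lies in a non-zero stem or is zero. In both cases it is nilpotent, by Nishida's theorem \cite{Nishida}. It follows that $[g]$ is nilpotent, a fact due to Iriye \cite{Iriye}. Indeed, the telescope of $[g]$ has as geometric fixed points the telescopes of the $[g^H]$. These are contractible, so the telescope is contractible, and $[g]^k=0$ for some $k$. The zero class is represented by $x\mapsto(1+|x|^2)v$ for a fixed vector $v\neq0$, and the suspension of this map has no zeros.
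\end{proof}

As an example take the Hopf map $(z_1,z_2)\mapsto(2z_1\bar z_2,|z_1|^2-|z_2|^2)$, with $\Z/2$ acting by complex conjugation. Its suspension has index one, so by \cite{RT} some iterate is homotopic to a non-surjective map once the action is forgotten. On the fixed point sets it has index zero and absolute degree two, so no iterate loses its zeros equivariantly.

\section{Orientations and the proof of Theorem~\ref{thm:oriented}}\label{sec:oriented}

In this section $X$ is a point. For an equivariant linear Fredholm operator $D:U\to V$ and $\lambda\in\Lambda$ we have the determinant line
\[
\Det D_\lambda=\det(\ker D_\lambda)\otimes\det(\operatorname{coker}D_\lambda)^* .
\]
These lines form a line bundle over the space of Fredholm operators, see \cite{AM}. The operator $D_\lambda$ is invertible for all but finitely many $\lambda$, and then its line has a canonical orientation. The finite set of exceptions can be chosen locally constant in $D$, since $D$ is invertible on the Hilbert sum of the remaining isotypic parts.

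\begin{definition}
An orientation of $D$ is an orientation of $\Det D_\lambda$ for each $\lambda\in\Lambda$, equal to the canonical one for all but finitely many $\lambda$. An orientation of a map $f$ is an orientation of $df(0)$. An orientation of a homotopy $f_t$ is a continuous choice of orientations of $df_t(0)$.
\end{definition}

Orientations extend uniquely along paths. Fix an orientation of $L$. It extends uniquely to the affine space of equivariant compact perturbations of $L$, and we call this extension \emph{standard}. Giving $\Su g$ the standard orientation defines the map of Theorem~\ref{thm:oriented}.

An automorphism $T$ of $V$ pushes orientations of $D$ forward to orientations of $TD$, continuously in $T$ and $D$. For $D=\widehat D\oplus\id_{\H_n}$ there is a natural isomorphism
\[
\Det D_\lambda\cong\det\Hom_G(\lambda,U_n)\otimes\det\Hom_G(\lambda,V_n)^*,
\]
which is continuous in $\widehat D$, see again \cite{AM}. Consequently:
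\begin{equation}\label{eq:sign}
\text{$\gamma\oplus\id_{\H_n}$ preserves the standard orientation at $\lambda$ if and only if $\det\gamma_\lambda>0$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:oriented}]
\underline{Surjectivity:}
By Theorem~\ref{thm:main} an oriented map $f$ is properly homotopic to some $\Su g$. Extend the orientation along this homotopy. At $\Su g$ it differs from the standard one for finitely many $\lambda\in\Lambda$. For each of these, compose with a path from the identity to $R_\lambda$. By \eqref{eq:sign} we arrive at a map of finite type with its standard orientation.

\underline{Injectivity:}
Let $f_t$ be an oriented homotopy from $\Su g_0$ to $\Su g_1$. Choose $T_t$ and $\gamma$ as in the proof of \eqref{eq:gamma}, and push the orientation of $df_t(0)$ forward by $T_t$. This gives a continuous orientation of a path of compact perturbations of $L$. It is standard at $t=0$, and hence also at $t=1$. By \eqref{eq:sign}, $\det\gamma_\lambda>0$ for all $\lambda\in\Lambda$. We saw in the proof of Theorem~\ref{thm:main} that the same holds for the other $\lambda$ of real type. Thus $\gamma$ is joined to the identity through equivariant automorphisms of $V_n$, and \eqref{eq:gamma} gives $[g_0]=[g_1]$.
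\end{proof}

\end{document}
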